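# 't Hooft Defects and Monopole Bubbling for Every Gauge Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute monopole bubbling in the $\mathcal N=2^*$ theory on $\mathbb R^3\times S^1$ for every simple gauge group and every magnetic charge. Brennan, Dey and Moore treated products of minimal $SU(N)$ defects by resolving the bubbling moduli space to a quiver variety. In general no such resolution exists, so we attach two indices to the singular space itself. Its Borisov–Libgober elliptic genus extends their formula to all groups and to surface defects in five dimensions. Its intersection cohomology $\chi_y$ genus gives the irreducible line defects. We evaluate both as finite sums and prove the operator product expansions. The second sum extends to dyonic defects with parallel electric and magnetic charges, and we show that its poles and asymptotics determine it uniquely. We also express the line defects through Witten indices of abelian quantum mechanics and solve $G_2$ in closed form.

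## 1 Introduction and summary of the main results

### 1.1 Generalities

A half-BPS 't Hooft defect is labelled by a dominant coweight $B$ of the gauge group $G$. Localization on $\mathbb R^3\times S^1$ gives its expectation value as a sum over screened charges [2],
$$\langle T_B\rangle=\sum_v e^{(\mathfrak b,v)}\,Z_{\text{1-loop}}(v;\mathfrak a)\,Z_{\rm mono}(B,v;\mathfrak a).\tag{1.1}$$
Here $\mathfrak a,\mathfrak b$ are the complexified Fenchel–Nielsen coordinates, with factors of $2\pi i$ absorbed. The bubbling factor $Z_{\rm mono}$ is formally an integral over a singular space $\mathcal M(B,v)$.

For $SU(N)$, Brennan, Dey and Moore [1] resolved this space by FI parameters and obtained the Witten index of a quiver quantum mechanics (SQM). The resolution splits the defect into minuscule ones, so it computes their product. The groups $G_2$, $F_4$ and $E_8$ have no minuscule coweights, and the method does not apply to them.

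Later work added fundamental matter [4], treated certain orthogonal and symplectic defects by branes [5], and lifted the unitary case to five dimensions [6]. For irreducible $U(N)$ defects, Li [7] proposed the spherical double affine Hecke operators and matched the first $U(2)$ and $U(3)$ coefficients to intersection cohomology. A recent $G_2$ index computation had to omit bubbling [8]. On the categorical side, Cautis and Williams conjectured a monoidal functor from representations of the dual group $G^\vee$ to line defects [9]. A construction by Hodge modules is announced in [10], where the $GL_N$ case is reported as proved. That functor would also yield the fusion rule in (1.3) below.

The purely magnetic difference operators we meet are known: they are those of Macdonald and Cherednik [11] and of Komori and Hikami [12]. Closed forms of the former for small coweights appear in [13]. We prove that their coefficients are indices of $\mathcal M(B,v)$, and we add the dyonic formula and the uniqueness theorem. The Bott–Samelson computations adapt those for finite flag varieties in [14,15]. Residue conditions for Hecke algebras come from [16], and polynomiality was used to constrain bubbling, up to operator mixing, in [17].

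Three things are not attempted here.

- We define the indices geometrically and do not derive them from the path integral. In four dimensions the uniqueness theorem justifies the choice.
- The dyonic formula is characterized by that theorem. We do not identify it with an index of $\mathcal M(B,v)$.
- We consider only adjoint matter.

### 1.2 Summary

Expectation values of the form (1.1) are equivalent to difference operators, and the operator product becomes composition. All statements below hold for every simple $G$.

**Bubbling as a singular elliptic genus.** Let $S_B$ be the operator whose bubbling factors are the elliptic genera $Z_{\rm ell}(B,v)$ of the spaces $\mathcal M(B,v)$. They are given by the finite sum (3.2), and
$$\boxed{S_B\,S_{B'}=S_{B+B'}}\tag{1.2}$$
For $SU(N)$, the four-dimensional limit of $Z_{\rm ell}$ is the index of [1], in every FI chamber.

**Irreducible defects.** Let $D_B$ be the operator built from the intersection cohomology $\chi_y$ genera $Z_{\rm mono}(B,v)$. Let $\chi_B$ be the irreducible characters of $G^\vee$, let $N_{BB'}^{B''}$ be their tensor product multiplicities, and let $Y$ denote Cherednik's operators. Then
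$$\boxed{D_B=\chi_B(Y),\qquad D_BD_{B'}=\sum_{B''}N_{BB'}^{B''}D_{B''}}\tag{1.3}$$

**Dyonic defects and uniqueness.** For each rational $r$, formula (4.6) gives bubbling factors for magnetic charge $B$ and electric charge $rB$. The case $r=0$ is $Z_{\rm mono}$. These defects obey the fusion rules of a twisted dual group. They are the only solutions of three conditions, on poles, polynomiality and asymptotics, so no mixing ambiguity remains.

**Defect SQMs and examples.** Each of these line defects is a sum of Witten indices of abelian SQMs. We give closed forms for the minimal coroot defect of every group and for both fundamental defects of $G_2$.

Section 2 defines the indices. Section 3 treats the elliptic case, Section 4 the line defects, and Section 5 the examples.

## 2 Bubbling indices of singular slices

### 2.1 Brief review of the slices

Take $G$ complex and of adjoint type; the global form only restricts which charges occur. Let $W$ be the Weyl group, $\rho$ the half sum of positive roots, and $h^\vee$ the dual Coxeter number. Short coroots have $(\alpha^\vee,\alpha^\vee)=2$. A *Laurent polynomial* is a finite linear combination of $e^{\lambda(a)}$, with $\lambda$ in the weight lattice and $a$ in the Cartan subalgebra.

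The $\Omega$-deformation $\epsilon$ and the adjoint mass $m$ are generic. Put $\eta=m+\epsilon/2$ and $t=e^\eta$, and define
$$\theta(x)=2\sinh\frac x2\prod_{n\ge1}(1-q^ne^x)(1-q^ne^{-x}),\qquad F(x;u)=\frac{\theta(x+u)\theta(\eta)}{\theta(x)\theta(u)},\qquad F(x)=\frac{\theta(x+\eta)}{\theta(x)}.$$
Here $q$ is the nome of the torus in the five-dimensional theory on $\mathbb R^3\times T^2$. In four dimensions $q=0$.

We regard affine roots as functions $\beta=\alpha(a)+n\epsilon$, with gradient $\bar\beta=\alpha$. The simple ones are $\alpha_0,\alpha_1,\dots$, with reflections $s_i$. The extended affine Weyl group consists of the elements $z^vu$, with $v$ a coweight and $u\in W$. It acts on functions of $a$, and $z^v$ acts as $\tau_vf(a)=f(a+\epsilon v)$.

Let $\mathrm{Gr}=G((z))/G[[z]]$. Let $X_B$ be the closure of $\mathrm{Gr}^B=G[[z]]z^B$, a normal projective variety of dimension $2\rho(B)$. The maximal torus and loop rotation act, giving $z^ne_\alpha$ the weight $\alpha(a)+n\epsilon$. For dominant $v\le B$ the bubbling space is the transversal slice [1,3]
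$$\mathcal M(B,v)=X_B\cap G_1[z^{-1}]z^v,\qquad G_1[z^{-1}]=\ker\big(G[z^{-1}]\to G\big).$$
Its Zariski tangent weights at $z^v$ have the form
$$\alpha(a)+n\epsilon,\qquad n<\min(0,\alpha(v)),\qquad \alpha\text{ a root or zero}.\tag{2.1}$$

Let $I\subset G[[z]]$ be the Iwahori subgroup. Let $U_v\subset I$ be the unipotent subgroup with roots $\alpha+n\epsilon$, $0\le n<\alpha(v)$. The action map
$$U_v\times\mathcal M(B,v)\longrightarrow X_B\tag{2.2}$$
is an equivariant open embedding [19,20].

We will use Bott–Samelson varieties [20]. Write $w=s_{i_1}\cdots s_{i_\ell}\,\omega$, with $\omega$ of length zero. For $\sigma\in\{0,1\}^\ell$ define
$$\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j},\qquad x_j=-s_{i_1}^{\sigma_1}\cdots s_{i_j}^{\sigma_j}\alpha_{i_j},\qquad s_{i_1}^{\sigma_1}\cdots s_{i_\ell}^{\sigma_\ell}\,\omega\in z^{v(\sigma)}W.$$
The Bott–Samelson variety $\pi:\widetilde X\to\mathrm{Gr}$ is an iterated $\mathbb P^1$ bundle with a simple normal crossing divisor $E_1\cup\dots\cup E_\ell$. Its fixed points are labelled by $\sigma$. The point $\sigma$ has tangent weights $x_j$ and maps to $z^{v(\sigma)}$. It lies on $E_j$ exactly when $\sigma_j=0$, and $x_j$ is then the normal weight. If the word is reduced and $w$ is minimal in $wW$, the complement of the divisor maps isomorphically onto the $I$-orbit of $w$.

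For any functions $\Phi_j$ and any $W$-invariant $f$, expanding the ordered product gives
$$\prod_{j=1}^{\ell}\Big(F(\alpha_{i_j})s_{i_j}+\Phi_j(-\alpha_{i_j})\Big)\,\omega f=\sum_\sigma\prod_{\sigma_j=1}F(x_j)\prod_{\sigma_j=0}\Phi_j(x_j)\;\tau_{v(\sigma)}f.\tag{2.3}$$

### 2.2 Two indices

Let $p$ be a fixed point of a torus acting on a variety $X$, with no zero tangent weight. We use two known invariants. Each depends only on a neighbourhood of $p$ and is multiplicative under products.

*The elliptic class.* Suppose $X$ is normal and $K_X$ is Cartier. Take an equivariant resolution with $K_{\widetilde X}=\pi^*K_X+\sum(\kappa_j-1)E_j$, where the $E_j$ have simple normal crossings and $\kappa_j>0$. When the fixed points are isolated, set
$$\mathcal E_p(X)=\sum_{\text{fixed }y\in\pi^{-1}(p)}\ \prod_{x\in T_y\widetilde X}F(x;\kappa_x\eta).\tag{2.4}$$
Here $\kappa_x=\kappa_j$ if $x$ is normal to $E_j$, and $\kappa_x=1$ otherwise. By the theorem of Borisov and Libgober, in its equivariant form, this is independent of the resolution ([18]; see §5 of the second paper in [14]).

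*The motivic Chern class* ($q=0$). Localized at $p$, this class assigns a function $\mathcal C_p(V)$ to every equivariant morphism $V\to X$ [15]. It is additive when $V$ is cut into invariant locally closed pieces. If $V$ is smooth and proper over $X$, with isolated fixed points, then
$$\mathcal C_p(V)=t^{-\dim V/2}\sum_{\text{fixed }y\mapsto p}\ \prod_{x\in T_yV}F(x).$$
In general $\mathcal C_p(V)$ is a Laurent polynomial divided by $\prod(1-e^{-x})$, taken over the Zariski tangent weights of $X$ at $p$.

Let $P_{\mu B}(L)=\sum_i\dim IH^{2i}\,L^i$ be the Poincaré polynomial of the local intersection cohomology of $X_B$ along $\mathrm{Gr}^\mu$. By (2.2) it is also that of the slice. We define
$$Z_{\rm ell}(B,v)=\mathcal E_{z^v}\big(\mathcal M(B,v)\big),\qquad Z_{\rm mono}(B,v)=t^{\rho(B-v)}\sum_{v\le\mu\le B}P_{\mu B}(t^{-1})\,\mathcal C_{z^v}\big(\mathcal M(B,v)\cap\mathrm{Gr}^\mu\big).\tag{2.5}$$
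Both are viewed as functions of $\mathfrak a=a+\epsilon v/2$, and are extended to non-dominant $v$ by $W$-covariance. The use of intersection cohomology for irreducible defects goes back to Kapustin and Witten [3].

### 2.3 Difference operators

Set
$$Z_1(v;a)=\prod_{\alpha(v)>0}\ \prod_{n=0}^{\alpha(v)-1}F(\alpha(a)+n\epsilon).$$
The one-loop factor of [2,6] is the square root of $Z_1(v;a)Z_1(-v;a+\epsilon v)$. The operator product of defects is the Moyal product [2], which Weyl quantization turns into composition of difference operators. Conjugate by $\prod_\alpha\Gamma(\alpha(a))^{1/2}$, where $\Gamma(x+\epsilon)=F(x)\Gamma(x)$. Then (1.1), with bubbling factors $Z(v;\mathfrak a)$, becomes
$$\sum_vc_v\tau_v,\qquad c_v(a)=Z_1(v;a)\,Z(v;a+\epsilon v/2).\tag{2.6}$$
Such an operator is determined by its action on $W$-invariant functions, because for generic $a$ the points $a+\epsilon v$ lie in different $W$-orbits.

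Let $S_B$ and $D_B$ be the operators (2.6) for $Z_{\rm ell}$ and $Z_{\rm mono}$. The factor $Z_1$ is the contribution of $U_v$ in (2.2), so
$$S_B=\sum_v\mathcal E_{z^v}(X_B)\,\tau_v,\qquad D_B=t^{\rho(B)}\sum_{\mu\le B}P_{\mu B}(t^{-1})\sum_v\mathcal C_{z^v}(\mathrm{Gr}^\mu)\,\tau_v.\tag{2.7}$$
Both commute with $W$, since $G$ acts on $X_B$ preserving the strata.

## 3 Surface defects in $\mathcal N=1^*$ theories

### 3.1 Discrepancies

Fix a reduced word for $z^B$. The $\beta_j$ are then the roots $\alpha+n\epsilon$ with $0\le n<\alpha(B)$, and $\pi:\widetilde X\to X_B$ is a resolution. We claim that $K_{X_B}$ is Cartier and that
$$\boxed{K_{\widetilde X}=\pi^*K_{X_B}+\sum_j(\kappa_j-1)E_j,\qquad \kappa_j=\rho(\bar\beta_j^\vee)\ge1}\tag{3.1}$$

An affine weight $\lambda$ defines a line bundle $\mathcal L(\lambda)$ on $\widetilde X$. Let $\hat\rho$ take the value 1 on every simple affine coroot, and put $\gamma_j=s_{i_\ell}\cdots s_{i_{j+1}}\alpha_{i_j}$. We use the standard linear equivalences
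$$K_{\widetilde X}\sim-\sum_jE_j-\mathcal L(\hat\rho),\qquad \mathcal L(\lambda)\sim\sum_j\lambda(\gamma_j^\vee)E_j.$$
See [20, §8.1] and §4 of the second paper in [14]. Both follow by induction along the tower of $\mathbb P^1$ bundles, in any Kac–Moody type.

Since $\omega$ permutes the simple roots, $\hat\rho=\omega(h^\vee\Lambda_0+\rho)$ on coroots. We have $\mathcal L(\omega\Lambda_0)=\pi^*\mathcal O(1)$. Also $\omega^{-1}\gamma_j=-z^{-B}\beta_j$ has gradient $-\bar\beta_j$, so $(\omega\rho)(\gamma_j^\vee)=-\kappa_j$. Therefore
$$K_{\widetilde X}\sim\pi^*\mathcal O(-h^\vee)+\sum_j(\kappa_j-1)E_j.$$

Suppose $E_j$ is not exceptional, and write $\beta_j=\alpha+n\epsilon$. Then $\pi(E_j)$ is the closure of $Iz^v$, with $v=B-(\alpha(B)-n)\alpha^\vee$. The complement of $\mathrm{Gr}^B$ in $X_B$ has codimension at least two, so $v\in WB$. The codimension of $Iz^v$ in $\mathrm{Gr}^B$ is the number of positive roots that are negative on $v$. This number is one, so $v=s_iB$ for a finite simple reflection. Hence $\alpha=\alpha_i$ and $\kappa_j=1$.

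Thus $\sum(\kappa_j-1)E_j$ is exceptional. Pushing forward gives $K_{X_B}\sim\mathcal O(-h^\vee)$. Linearly equivalent exceptional divisors are equal, which proves (3.1). By (2.2), $Z_{\rm ell}$ is therefore well defined.

### 3.2 The bubbling formula and the operator product

Inserting (3.1) into (2.4) and using (2.7), we find
$$\boxed{Z_{\rm ell}(B,v)=\frac1{Z_1(v;a)}\sum_{\sigma:\,v(\sigma)=v}\ \prod_{\sigma_j=1}F(x_j)\prod_{\sigma_j=0}F(x_j;\kappa_j\eta)}\tag{3.2}$$
By (2.3), this says that $S_Bf=\mathcal R_Bf$ for $W$-invariant $f$, where
$$\mathcal R_B=\prod_{j=1}^\ell\Big(F(\alpha_{i_j})s_{i_j}+F(-\alpha_{i_j};\kappa_j\eta)\Big)\,\omega.\tag{3.3}$$
Up to conventions, this is the product by which Komori and Hikami define elliptic Ruijsenaars operators [12]. Their special values of the spectral parameters are thus the log discrepancies of $X_B$.

For dominant $B$ and $B'$, reduced words for $z^B$ and $z^{B'}$ concatenate to a reduced word for $z^{B+B'}$. Its roots are the $\beta_j$ followed by the $z^B\beta'_j$. Translations preserve gradients, so the numbers $\kappa$ are unchanged and $\mathcal R_{B+B'}=\mathcal R_B\mathcal R_{B'}$. Since $S_{B'}f$ is again $W$-invariant,
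$$S_{B+B'}f=\mathcal R_B(S_{B'}f)=S_BS_{B'}f.$$
This proves (1.2).

## 4 Line defects in $\mathcal N=2^*$ theories

### 4.1 Hecke operators and Iwahori orbits

In this section $q=0$. For real $d$ define
$$\Phi_d(x)=e^{dx}\frac{\theta(\eta)}{\theta(x)},\qquad R_i[d]=F(\alpha_i)s_i+\Phi_d(-\alpha_i).$$
We have $\Phi_{\mp1/2}=F-t^{\pm1/2}$ and $F(x)+F(-x)=t^{1/2}+t^{-1/2}$. Hence
$$T_i:=R_i[-\tfrac12]=t^{-1/2}+F(\alpha_i)(s_i-1)$$
is the Demazure–Lusztig operator. The $T_i$ satisfy the braid relations and $(T_i-t^{-1/2})(T_i+t^{1/2})=0$ [11]. So $R_i[\frac12]=T_i^{-1}$, and a reduced word defines $T_w=T_{i_1}\cdots T_{i_\ell}\omega$.

Let $w$ be minimal in $z^\nu W$. The orbit $Iz^\nu$ is the complement of $\bigcup E_j$ in $\widetilde X$. Inclusion–exclusion over the intersections of the $E_j$ replaces $F(x_j)$ by $F(x_j)-t^{1/2}$ whenever $\sigma_j=0$. By (2.3), for $W$-invariant $f$,
$$\sum_v\mathcal C_{z^v}(Iz^\nu)\,\tau_vf=t^{-\ell(w)/2}\,T_wf.\tag{4.1}$$

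Let $\mathcal H$ be the algebra generated by the $T_w$ and the Laurent polynomials. It preserves Laurent polynomials, and its elements are sums $\sum g_wT_w$ with $g_w$ Laurent.

### 4.2 Defects of slope $r$

Fix $r\in\mathbb Q$, and let $p_\alpha$ be the denominator of $r(\alpha^\vee,\alpha^\vee)/2$. The coweights $\nu$ for which the electric charge $r(\nu,\cdot)$ is a weight form the lattice
$$L_r=\{\nu:\ \alpha_i(\nu)\in p_{\alpha_i}\mathbb Z\ \text{ for all } i\ge1\}.$$
Let $G_r^\vee$ be the group with weight lattice $L_r$ and roots $p_\alpha\alpha^\vee$, a twisted dual group as in [28]. For dominant $B\in L_r$, write $m_B(\nu)$ for its weight multiplicities, extended by zero outside $L_r$. Note that $G_0^\vee=G^\vee$.

For $\beta=\alpha+n\epsilon$ put $y(\beta)=rn(\alpha^\vee,\alpha^\vee)/2$ and
$$d(\beta)=\begin{cases}y-\lfloor y\rfloor-\frac12,& y\notin\mathbb Z,\\[2pt] \pm\frac12,& y\in\mathbb Z\ \text{ and }\ \pm\alpha>0.\end{cases}$$
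Let $Q(a)=r(a,a)/2\epsilon$. For $\nu\in L_r$, choose a word for $z^\nu$ and define
$$Y_r^\nu=e^{-Q}\,R_{i_1}[d(\beta_1)]\cdots R_{i_\ell}[d(\beta_\ell)]\,\omega\,e^{Q}.\tag{4.2}$$
For $r=0$ this is the alcove walk formula for Cherednik's operators. Similar integer parts occur in the slope subalgebras of type $A$ and in twisted motivic Chern classes [27].

We need three properties. They rest on the following identity, which is immediate for any function $\lambda$ with $s_i\lambda=\lambda-c\,\alpha_i$:
$$e^{\lambda}R_i[d]\,e^{-s_i\lambda}=R_i[d-c].\tag{4.3}$$

**(a) $Y_r^\nu$ is independent of the word, and $Y_r^\nu Y_r^{\nu'}=Y_r^{\nu+\nu'}$.**

Let $\xi$ be a real function on affine roots that is linear in the affine coroot and never integral. Define
$$R_w(\xi)=\prod_jR_{i_j}\Big[\lfloor\xi(\beta_j)\rfloor+\tfrac12-\xi(\beta_j)\Big]\,\omega.$$
This depends only on $\xi$ modulo integers.

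To show that it is independent of the word, it suffices to treat words in a finite subsystem generated by one or two $s_i$. Translating $\xi$ by the root lattice of the subsystem, we may assume $|\xi|<1$ on its roots. Write $\xi(\beta)=\lambda(\beta^\vee)$, with $\lambda$ in the real span of those roots. By (4.3) the product equals
$$e^\lambda\prod_jT_{i_j}^{-\operatorname{sgn}\xi(\beta_j)}\,e^{-w^{-1}\lambda}.$$
Choose $u$ in the Weyl group of the subsystem with $u\lambda$ antidominant. The $j$-th exponent is $+1$ exactly when $s_{i_j}$ lengthens $us_{i_1}\cdots s_{i_{j-1}}$. So the middle factor is $T_u^{-1}T_{uw}$, which does not depend on the word. It follows that
$$R_{ww'}(\xi)=R_w(\xi)\,R_{w'}(\xi\circ w).\tag{4.4}$$

Now take $\xi(\beta)=\delta\,\rho(\bar\beta^\vee)-y(\beta)$ and let $\delta\to0^+$ through irrational values. The parameters tend to $d(\beta_j)$. For $\nu\in L_r$, the difference $\xi(z^\nu\beta)-\xi(\beta)=-r(\nu,\bar\beta^\vee)$ is an integer. So (4.4) gives (a).

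**(b) $Y_r^\nu\in\mathcal H$.**

A direct computation gives $s_\beta Q=Q+y(\beta)\beta$. Moving $e^{-Q}$ to the right with (4.3) yields
$$Y_r^\nu=R_{i_1}[k_1]\cdots R_{i_\ell}[k_\ell]\,\omega\;e^{r(\nu,\,a-\epsilon\nu/2)},\qquad k_j=d(\beta_j)-y(\beta_j)\in\mathbb Z+\tfrac12.\tag{4.5}$$
For $k\in\mathbb Z+\frac12$, the difference $R_i[k]-T_i$ is a Laurent polynomial. This proves (b).

**(c) $W$-invariant combinations of the $Y_r^\nu$ preserve $W$-invariant functions.**

Let $i\ge1$. In the limit $\delta\to0^+$, (4.4) gives
$$R_{z^{s_i\nu}}(\xi)=T_i^{-1}R_{z^\nu}(\xi\circ s_i)\,T_i.$$
Replacing $\xi$ by $\xi\circ s_i$ changes only the factors with $\bar\beta_j=\pm\alpha_i$ and $y(\beta_j)\in\mathbb Z$.

If $\alpha_i(\nu)=0$, a reduced word has no such factor, so $T_i$ commutes with $Y_r^\nu$. If $\alpha_i(\nu)=p_{\alpha_i}$, there is exactly one, with $\beta_j=\alpha_i$, and we may take it to be the first. Then $Y_r^{s_i\nu}=T_iY_r^\nu T_i$, and the quadratic relation shows that $T_i$ commutes with $Y_r^\nu+Y_r^{s_i\nu}$.

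These two kinds of elements generate the $s_i$-invariant combinations. A function is $s_i$-invariant exactly when $T_if=t^{-1/2}f$, so (c) follows.

Now define $D_{B,r}$ as the restriction of $\sum_\nu m_B(\nu)Y_r^\nu$ to $W$-invariant functions. By (a) and (c), **the $D_{B,r}$ multiply like the irreducible representations of $G_r^\vee$.** By (2.3) and $\tau_vQ-Q=r(v,\mathfrak a)$, their bubbling factors are
$$\boxed{Z_r(B,v)=\frac{e^{r(v,\mathfrak a)}}{Z_1(v;a)}\sum_\nu m_B(\nu)\sum_{\sigma:\,v(\sigma)=v}\ \prod_{\sigma_j=1}F(x_j)\prod_{\sigma_j=0}\Phi_{d(\beta_j)}(x_j)}\tag{4.6}$$
The inner sum uses any reduced word for $z^\nu$. Only $v\in WB$ and strictly shorter $v$ occur, because $z^{v(\sigma)}$ lies in the closure of $Iz^\nu$.

Send $\operatorname{Re}a$ to infinity along a strictly dominant ray. Every factor stays bounded, since $|d|\le\frac12$. At the first $j$ with $\sigma_j=0$ we have $x_j=-\beta_j$. That factor tends to zero, because $d>-\frac12$ for positive gradients and $d<\frac12$ for negative ones. So only $\sigma=(1,\dots,1)$ and $\nu=v$ survive. Both $\prod F(\beta_j)$ and $Z_1(v;a)$ tend to $t^{\rho(v)}$. By $W$-covariance, in every chamber,
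$$e^{-r(v,\mathfrak a)}Z_r(B,v)\longrightarrow m_B(v).\tag{4.7}$$

### 4.3 Irreducible 't Hooft defects

For antidominant $\nu$, all $\bar\beta_j$ of a reduced word are negative, so $Y_0^\nu=T_{z^\nu}$. Thus the $Y^\nu:=Y_0^\nu$ are the Bernstein elements of the affine Hecke algebra. Lusztig's theorem [21] states that
$$t^{\rho(B)}\sum_{\mu\le B}P_{\mu B}(t^{-1})\sum_{w\in Wz^\mu W}t^{-\ell(w)/2}T_w=\chi_B(Y)\sum_{u\in W}t^{-\ell(u)/2}T_u.$$
(The dominant and antidominant conventions for $Y$ are exchanged by the anti-automorphism $T_w\mapsto T_{w^{-1}}$, and the identity holds in both.)

Apply this to a $W$-invariant $f$, and factor each $w$ as a minimal coset representative times some $u\in W$. Since $T_uf=t^{-\ell(u)/2}f$, the scalar $\sum_ut^{-\ell(u)}$ cancels from the two sides. By (4.1) and (2.7), the left side becomes $D_Bf$. Therefore
$$\boxed{D_B=D_{B,0},\qquad Z_{\rm mono}(B,v)=Z_0(B,v)}\tag{4.8}$$
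This proves (1.3).

The operators $\chi_B(Y)$ are diagonal on Macdonald polynomials [11]. By (4.7), the eigenvalue for highest weight $\lambda$ is $\chi_B(e^{\epsilon\lambda}t^\rho)$. This is a Wilson line of $G^\vee$, as S-duality requires. The case $\lambda=0$ gives the sum rule
$$\sum_vZ_1(v;a)\,Z_{\rm mono}(B,v;a+\epsilon v/2)=\chi_B(t^\rho).\tag{4.9}$$

### 4.4 Uniqueness

Call a finitely supported, $W$-covariant family $Z(v;\mathfrak a)$ *admissible of slope $r$* if it satisfies three conditions.

1. Each $Z(v)$ is a ratio of Laurent polynomials, with poles only on walls $e^{\alpha(a)+n\epsilon}=1$ for which $n<\min(0,\alpha(v))$.
2. The operator (2.6) maps $W$-invariant Laurent polynomials to Laurent polynomials.
3. Each $e^{-r(v,\mathfrak a)}Z(v)$ has a finite limit in every regular real direction.

By (2.1), condition 1 holds for the index of any bounded equivariant complex of coherent sheaves on the slice. Condition 2 says that the defect acts on Wilson line insertions. Condition 3 says that far out on the Coulomb branch it grows like abelian lines of charges $(v,rv)$. We claim:
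$$\boxed{\text{The families }Z_r(B,\cdot),\ B\in L_r\text{ dominant, are a basis of the admissible families of slope }r.}\tag{4.10}$$
Characters are linearly independent, so it follows that $Z_r(B,\cdot)$ is the only admissible family with the limits (4.7).

*They are admissible.* Consider any element $\sum g_wT_w$ of $\mathcal H$ that preserves $W$-invariance. It satisfies condition 2. For dominant $v$, (4.1) and (2.2) express $Z(v)$ as a Laurent combination of classes $\mathcal C_{z^v}(\mathcal M\cap Iz^\nu)$, since $U_v$ preserves $I$-orbits. Then (2.1) and $W$-covariance give condition 1. For $D_{B,r}$, condition 3 and linear independence follow from (4.7).

*Residue conditions.* Take a generic point $a$ of a component of the wall $e^\beta=1$, where $\beta=\alpha+n\epsilon$. Put
$$v'=v-(\alpha(v)-n)\alpha^\vee.$$
A Weyl element that relates two of the points $e^{a+\epsilon v}$ along the whole component acts trivially on $\ker\alpha$, so it is $1$ or $s_\alpha$. Hence these points are $W$-inequivalent except for the pairs $v,v'$, and they have trivial stabilizer when $v\ne v'$.

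We can therefore choose an invariant $f$ that vanishes to high order at all the points outside one pair. At that pair we can make it agree to high order with $1$ or, if $v\ne v'$, with a coordinate transverse to the wall. Given condition 1, it follows that condition 2 is equivalent to
$$c_v+c_{v'}\ \text{ and }\ (e^\beta-1)\,c_v\ \text{ are regular along each wall.}\tag{4.11}$$
The converse implication holds because $\tau_vf-\tau_{v'}f$ vanishes on the wall.

*They span.* Let $v$ have maximal length in the support of an admissible family. On a wall allowed by condition 1,
$$(v',v')-(v,v)=-n\,(\alpha(v)-n)\,(\alpha^\vee,\alpha^\vee)>0.$$
So $c_{v'}=0$, and $c_v$ is regular there by (4.11). The factor $Z_1(v)$ is generically finite and nonzero on such a wall. Hence $Z(v)$ has no poles and is a Laurent polynomial.

Condition 3 now forces $Z(v)$ to be a multiple of $e^{r(v,\mathfrak a)}$, so $v\in L_r$. Let $B$ be the dominant element of $Wv$. The same argument and (4.7) give $Z_r(B,v)=e^{r(v,\mathfrak a)}$. Subtracting a multiple of $Z_r(B,\cdot)$ removes $Wv$ from the support and adds only shorter coweights. Induction completes the proof of (4.10).

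As an application, at $q=0$ the difference $F(x;u)-F(x)$ is independent of $x$. So (3.3) lies in $\mathcal H$ and $S_B$ is admissible of slope zero. Hence
$$S_B\big|_{q=0}=D_B+\sum_{\mu<B}n_{B\mu}(t)\,D_\mu.\tag{4.12}$$

### 4.5 Sign symmetries

Chamber independence in [1] was tied to evenness in $\epsilon$. We now show that for every $G$,
$$\boxed{Z_{\rm mono}(B,v)\ \text{is even in each of }\mathfrak a,\ \epsilon,\ m}\tag{4.13}$$

First, reversing all three signs preserves $Z_1$, admissibility and the limits (4.7). By uniqueness it preserves $Z_{\rm mono}$.

Second, put $g_v=Z_1(v)/Z_1(v)|_{m\to-m}$. Choose $\Gamma_1$ with $\Gamma_1(x+\epsilon)=\theta(x)\Gamma_1(x)$. Then
$$g_v=(-1)^{2\rho(v)}\,\tau_v\Delta/\Delta,\qquad \Delta=\prod_\alpha\Gamma_1(\alpha(a)+\eta).$$
Since $\Delta$ is $W$-invariant, $g_v=g_{v'}$ on $\beta=0$. The same holds on all of $e^\beta=1$, because $g_v$ is periodic under $2\pi i$ times coweights. So multiplying $c_v|_{m\to-m}$ by $g_v$ preserves (4.11). Thus $Z_{\rm mono}|_{m\to-m}$ is admissible with the same limits, and it equals $Z_{\rm mono}$.

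Third, the slice can be presented as the set of elements of $\overline{G[z]z^BG[z]}$ that lie in $U_1[[z^{-1}]]\,T_1[[z^{-1}]]\,z^v\,U^-_1[[z^{-1}]]$ [22]. The Chevalley anti-involution preserves this set and its strata. It inverts the maximal torus and commutes with the rotation $g(z)\mapsto s^{-v/2}g(sz)s^{-v/2}$. So it reverses $\mathfrak a$ at fixed $\epsilon$. The three symmetries together give (4.13).

### 4.6 Defect SQM and Witten index

Taking the residues at $\phi=0$ and $\phi=\alpha_i(a)$ shows that
$$R_i[k]\,g(a)=\oint\frac{d\phi}{2\pi i}\,\frac{\theta(\phi+\eta)\,e^{k(\phi-\alpha_i(a))}}{\theta(\phi)\,\theta(\phi-\alpha_i(a))}\;g(a-\phi\,\bar\alpha_i^\vee).$$
Iterate this in (4.5), with $g=\omega\,(e^{r(\nu,a-\epsilon\nu/2)}f)$ and
$$\psi_j=\phi_j+\sum_{l<j}\bar\alpha_{i_j}(\bar\alpha_{i_l}^\vee)\,\phi_l-\alpha_{i_j}(a).$$
The result is
$$\boxed{Y_r^\nu f(a)=\oint\prod_{j=1}^\ell\frac{d\phi_j}{2\pi i}\,\frac{\theta(\phi_j+\eta)\,e^{k_j\psi_j}}{\theta(\phi_j)\,\theta(\psi_j)}\ g\Big(a-\sum_j\phi_j\bar\alpha_{i_j}^\vee\Big)}\tag{4.14}$$

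For Laurent $f$ this is the Witten index [26] of a $U(1)^\ell$ SQM with two supercharges. It has chiral multiplets of weights $\phi_j$ and $\psi_j$, Fermi multiplets of weights $\phi_j+\eta$, and Wilson lines given by the remaining factors. The charge matrix is triangular. In the chamber $\zeta_1\gg\dots\gg\zeta_\ell>0$, the Jeffrey–Kirwan prescription therefore selects one of $\phi_j=0$ and $\psi_j=0$ for each $j$. These are the $2^\ell$ iterated residues. Summing over the weights $\nu$ gives $D_{B,r}$.

## 5 Examples

### 5.1 $SU(N)$

The slice is isomorphic to the affine quiver variety of the quiver $\Gamma_{\vec k,\vec w}$ of [1]. The explicit isomorphism of [23] matches the torus actions, with $\epsilon=-2\epsilon_+$ and $\epsilon_-=0$. The Coulomb parameter of [1] is $\mathfrak a$ up to a sign, which is immaterial by (4.13).

For generic FI parameters the Higgs branch is a symplectic, hence crepant, resolution [24]. The equivariant integral of [1] assigns $F(x)$ to each tangent weight, so in every chamber it equals $Z_{\rm ell}|_{q=0}$.

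For a fundamental coweight $\varpi_i$ the variety $X_{\varpi_i}$ is smooth, so $S_{\varpi_i}|_{q=0}=D_{\varpi_i}$. Write $B=\sum n_i\varpi_i$ and $\prod_i\chi_{\varpi_i}^{n_i}=\sum_\mu N_B^\mu\chi_\mu$. Then (1.2) and (1.3) give
$$Z_{\rm SQM}(\Gamma_{\vec k,\vec w})=\sum_\mu N_B^\mu\,Z_{\rm mono}(\mu,v).\tag{5.1}$$

For $SU(2)$ with $B=\alpha^\vee$ and $v=0$, formula (3.2) gives $\sum_\pm F(\pm\alpha)F(\mp\alpha-\epsilon)$. At $q=0$ this is the first example of [1]. The irreducible factor is smaller by 1, in agreement with [7].

At slope $\frac12$, formula (4.6) gives
$$Z_{1/2}(\alpha^\vee,0)=\sum_\pm F(\pm\alpha)\frac{\theta(\eta)}{\theta(\mp\alpha-\epsilon)}.$$
Direct multiplication then reproduces the skein relation of the once-punctured torus,
$$D_{\alpha^\vee/2,\,0}\,D_{\alpha^\vee/2,\,1}=e^{\epsilon/4}D_{\alpha^\vee,\,1/2}+e^{-\epsilon/4}\big(e^{\alpha/2}+e^{-\alpha/2}\big).$$

### 5.2 The minimal coroot defect of any group

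Let $\vartheta$ be the highest root. The only bubbling sector of $B=\vartheta^\vee$ is $v=0$, and the slice is the closure of the minimal nilpotent orbit [25]. For a long root $\alpha$ put $N_\alpha=F(\alpha)\prod_{\gamma(\alpha^\vee)=1}F(\gamma)$, the product running over roots $\gamma$. The sum rule (4.9) gives
$$Z_{\rm mono}(\vartheta^\vee,0)=\chi_{\vartheta^\vee}(t^\rho)-\sum_{\alpha\ \rm long}N_\alpha\,F(\alpha+\epsilon),\tag{5.2}$$
the zero-shift term of Macdonald's quasi-minuscule operator. Blowing up the vertex resolves the slice with $\kappa=h^\vee-1$, so
$$Z_{\rm ell}(\vartheta^\vee,0)=\sum_{\alpha\ \rm long}N_\alpha\,F\big(-\alpha-\epsilon;\,(h^\vee-1)\eta\big).\tag{5.3}$$

For $E_8$ these tend to $8$ and $240/29$ respectively as $\eta\to0$. So the coefficients in (4.12) need not be integers. In general the limit of $S_B$ is not a direct sum of irreducible line defects, which is why both indices are needed.

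### 5.3 $G_2$

By (1.3), the defects $\mathbf 7$ and $\mathbf{14}$ generate all the others. The first is given by (5.2).

For the second, write the coroots as $\pm e_i$ and $e_i-e_j$, with $e_1+e_2+e_3=0$. Let $y_i(e_j)=\delta_{ij}-\frac13$, so that the roots are $\pm3y_i$ and $y_i-y_j$. We claim
$$\boxed{Z_{\rm mono}(\mathbf{14},e_1)=\frac13\sum_{k=0}^2\ \prod_{j=2,3}\ \prod_\pm F\Big(\pm\big(y_j(\mathfrak a)+\tfrac{2\pi ik}3\big)-\tfrac\epsilon2\Big)}\tag{5.4}$$
This form is suggested by the known description of the slice as $\mathbb C^4/\mathbb Z_3$, which the proof does not use.

By (4.11), the poles of the left side come from long coroots $v'$ for which $v'-e_1$ is a multiple of a coroot. These are $e_1-e_2$, $e_1-e_3$ and $\pm(e_2-e_3)$. They give simple poles at $e^{3y_j(\mathfrak a)}=e^{\pm3\epsilon/2}$ for $j=2,3$, which are also the poles of the right side. Both sides are invariant under $2\leftrightarrow3$ and $\mathfrak a\to-\mathfrak a$, so one residue suffices.

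For $v'=e_1-e_2$, the polar part of the left side is that of
$$-\frac{Z_1(v';a)}{Z_1(e_1;a)}=-\frac{F(3y_1+2\epsilon)}{F(-3y_3)}\,F(\epsilon-3y_2)\,F(2\epsilon-3y_2)\,F(y_1-y_2+\epsilon)\,F(y_3-y_2),$$
where $y_j=y_j(a)$. At $3y_2(a)=2\epsilon$ the first ratio equals 1. In terms of $\mathfrak a=a+\epsilon e_1/2$, the polar part is therefore that of
$$\tfrac13\,F\big(y_2(\mathfrak a)-\tfrac\epsilon2\big)\,F(-\epsilon)\prod_\pm F\big(\pm y_3(\mathfrak a)-\tfrac\epsilon2\big).$$
This agrees with the $k=0$ term of (5.4), the only term singular there. The difference of the two sides is thus a Laurent polynomial. Both sides tend to 1 in every chamber, so the difference vanishes.

The remaining sector follows from (4.9):
$$Z_{\rm mono}(\mathbf{14},0;a)=\chi_{\mathbf{14}}(t^\rho)-\sum_{v\ \rm long}Z_1(v;a)-\sum_{v\ \rm short}Z_1(v;a)\,Z_{\rm mono}(\mathbf{14},v;a+\epsilon v/2),$$
where the sums run over coroots.
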